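# A short proof of Drézet's theorem on moduli of vector bundles on multiple schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drézet proved that, under suitable hypotheses, a fine moduli space of vector bundles on a primitive multiple scheme $X_n$ yields one on $X_{n+1}$, which is an affine bundle over the locus of bundles that extend. We give a short proof using only regluing by Čech cocycles and cohomology and base change. It applies to every square-zero thickening of a connected proper complex scheme, and it removes most of the original hypotheses.

## 1. Introduction

Schemes are noetherian and separated over $\mathbb C$. Pull-back to a parameter scheme $T$ is denoted by a subscript $T$, which we omit when no confusion is possible.

We use the definitions of [D1, §1.1]. Let $\chi$ be a set of isomorphism classes of vector bundles on a scheme $Y$. It is *open* if membership in $\chi$ is an open condition in families. A *fine moduli space* for $\chi$ is a scheme $M$, with an open cover $(M_\alpha)$ and bundles $F_\alpha$ on $Y\times M_\alpha$, such that:

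- the map $m\mapsto F_{\alpha,m}$ is a well-defined bijection from the closed points of $M$ to $\chi$;
- every family of members of $\chi$ over a scheme $T$ has a *classifying map* $f:T\to M$. This means that, for every $\alpha$, the family is isomorphic to $f^*F_\alpha$ locally on $f^{-1}(M_\alpha)$.

A bundle $F$ on $Y$ is *simple* if $\operatorname{End}F=H^0(\mathcal O_Y)$. An *affine bundle* with associated vector bundle $A$ is a scheme obtained by gluing, by translations, the total spaces of $A$ over the members of an open cover.

### The known result

Let $X_n\subset X_{n+1}$ be primitive multiple schemes of multiplicities $n$ and $n+1$, with smooth connected projective support $X$ and associated line bundle $L$. All we need to know about them is that they are proper with reduction $X$, and that the ideal of $X_n$ in $X_{n+1}$ is the $\mathcal O_X$-module $L^n$.

**Drézet's theorem** [D1, Theorem 1.1.3]. *Let $\chi_n$ be an open set of bundles on $X_n$ whose fine moduli space is a smooth irreducible variety $M_n$. Suppose that the subscheme $N_n\subset M_n$ of bundles extending to $X_{n+1}$ is smooth. Suppose that for all $F\in\chi_n$, with $E=F|_X$:*

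- *(i) $F$ and $E$ are simple;*
- *(ii) $\dim\operatorname{Ext}^1_X(E,E\otimes L^n)$ and $\dim\operatorname{Ext}^1_{X_n}(F,F\otimes\Omega_{X_n})$ are independent of $F$;*
- *(iii) $\dim\operatorname{Ext}^2_X(E,E\otimes L^n)$ is independent of $F$;*
- *(iv) $F$ extends to $X_{n+1}$;*
- *(v) every extension of $F$ is simple.*

*Then the bundles on $X_{n+1}$ whose restriction lies in $\chi_n$ form an open set. This set has a fine moduli space, which is an affine bundle over $N_n$.*

Condition (iv) says that $N_n=M_n$. The version without (iv) is sketched in [D1, §6.5]. We prove both versions.

I know of no proof other than Drézet's. His later papers [D2, D3] refer to [D1] for the result, and [D3], like [D1], builds universal families from relative Ext sheaves. Related work of Inaba [In] and Savarese–Viviani [SV] studies stratifications of moduli of sheaves on non-reduced schemes.

### The theorem proved here

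Let $Y'$ be a connected proper scheme, and let $Y\subset Y'$ be defined by an ideal $I$ with $I^2=0$. Put
$$\Lambda=H^0(\mathcal O_Y),\qquad D=\operatorname{im}\big(\delta:\Lambda\to H^1(Y,I)\big),$$
where $\delta$ is the connecting map of $0\to I\to\mathcal O_{Y'}\to\mathcal O_Y\to0$. For a bundle $F$ of positive rank, the trace gives a splitting $\mathcal End\,F=\mathcal O\oplus\mathcal Ad\,F$. Thus $D$ is a subspace of $H^1(Y,\mathcal End\,F\otimes I)$.

**Theorem.** *Let $\chi$ be an open set of simple bundles on $Y$, with a fine moduli space $M$ that is reduced and of finite type. Assume that $h^1(Y,\mathcal End\,F\otimes I)$ is independent of $F\in\chi$. Let $\chi'$ be the set of bundles on $Y'$ whose restriction lies in $\chi$.*

1. *There is a closed subscheme $N\subset M$ such that a map $T\to M$ factors through $N$ if and only if, locally on $T$, the pulled-back family extends to $Y'\times T$.*
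2. *The set $\chi'$ is open and has a fine moduli space $M'$. Restriction makes $M'$ an affine bundle over $N$. The associated vector bundle has fibre $H^1(Y,\mathcal End\,F\otimes I)/D$ at $F$.*
3. *For any family of members of $\chi'$, each classifying map to $M$ of its restriction lifts to a unique classifying map to $M'$.*

### What is new

The proof in [D1] treats an extension of $F$ as a class in $\operatorname{Ext}^1_{X_{n+1}}(F,E\otimes L^n)$. It then takes four steps.

- It computes the local Ext sheaf and determines which classes give locally free sheaves (§4.6).
- It controls the obstruction in families through a formula involving the Atiyah class (§6.2). This is where the hypothesis on $\Omega_{X_n}$ enters.
- It constructs a universal extension over a projectivized relative Ext sheaf, and uses base change for relative Ext (§§6.1–6.2).
- It divides the parameter space by $D$ and descends the family (§6.3). This is where (v) enters.

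None of these steps is needed here. We show that two families of extensions, over any base, have a canonical *difference*, which is a section of a vector bundle. This difference provides both the transition functions of $M'$ and its classifying maps. Of (i)–(v), only the simplicity of $F$ and the first half of (ii) remain. Smoothness and primitivity play no role.

The ingredients are classical. The obstruction in $H^2$ and the action of $H^1$ are standard deformation theory; see [Il, Ch. IV] or [Ma, §2]. For a single bundle on $X_n$, the regluing and the stabilizer in Lemma 2(b) appear in [D1, 4.6.4 and 4.6.7]. The simplification comes from doing that computation over an arbitrary base ring, where it gives the universal property directly. We prove all of this below and use no result of [D1].

## 2. Two lemmas

We quote Grothendieck's base change theorem in the following form [Mu, §5].

> Let $Y$ be proper, and let $H$ be a coherent sheaf on $Y\times\operatorname{Spec}R$, flat over the noetherian ring $R$. There is a finite complex $K^0\to K^1\to\cdots$ of finitely generated projective $R$-modules with $H^q(H_B)\cong H^q(K\otimes_RB)$ for all $q$, functorially in the $R$-algebra $B$.

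Here $H_B$ is the pull-back of $H$ to $Y\times\operatorname{Spec}B$. The first lemma is a standard consequence.

**Lemma 1.** *Suppose also that $R$ is reduced and of finite type, and that, for some $q$, the number $h^q(Y,H_s)$ is independent of the closed point $s$.*

*(a) The module $H^q(H)$ is projective, and $H^q(H_B)=H^q(H)\otimes_RB$ for all $B$.*

*(b) For each $c\in H^{q+1}(H)$ there is an ideal $J\subset R$ such that $c$ maps to zero in $H^{q+1}(H_B)$ if and only if $JB=0$.*

*Proof.* We have
$$h^q(H_s)=\operatorname{rk}K^q-\operatorname{rk}d^{q-1}(s)-\operatorname{rk}d^q(s).$$
The last two ranks are lower semicontinuous and their sum is locally constant, so each is locally constant. As $R$ is reduced, the cokernels of $d^{q-1}$ and $d^q$ are projective. Hence the exact sequence
$$0\to H^q(K)\to\operatorname{coker}d^{q-1}\to K^{q+1}\to\operatorname{coker}d^q\to0$$
splits, and it stays exact after tensoring with $B$. Since cokernels commute with tensor products, (a) follows.

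For (b), note that $H^{q+1}(K\otimes B)\subset(\operatorname{coker}d^q)\otimes B$. Take $J$ to be the ideal of the zero scheme of $c$, viewed as a section of the vector bundle $\operatorname{coker}d^q$. ∎

Now let $F$ be a bundle on $Y\times T$. An *extension* of $F$ is a bundle on $Y'\times T$ whose restriction is isomorphic to $F$. The isomorphism is not part of the data. The ideal of $Y\times T$ in $Y'\times T$ is $I_T$. Put $H=\mathcal End\,F\otimes I_T$.

**Lemma 2.** *(a) There is a class $o(F)\in H^2(Y\times T,H)$ that vanishes if and only if $F$ has an extension.*

*(b) Suppose that $T=\operatorname{Spec}B$, that $\operatorname{End}F=\Lambda\otimes B$, and that $o(F)=0$. Then the group $H^1(Y\times T,H)/(D\otimes B)$ acts simply transitively on the isomorphism classes of extensions of $F$.*

*The class and the action are compatible with pull-back along maps of affine parameter schemes.*

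*Proof.* On an affine open subset of $Y'\times T$, bundles lift from $Y\times T$: lift an idempotent matrix to a matrix $e$, and replace $e$ by the idempotent $3e^2-2e^3$. Isomorphisms between the restrictions of two bundles also lift, by projectivity. The lifts are isomorphisms because $I_T$ is nilpotent.

If $G$ restricts to $F$, the automorphisms of $G$ that reduce to the identity are the maps $1+a$, with $a$ a section of $\mathcal Hom(G,I_TG)=H$. They satisfy $(1+a)(1+a')=1+a+a'$. They commute with every isomorphism that reduces to the identity of $F$.

Fix a finite affine cover $(U_i)$ of $Y'\times T$.

(a) Choose bundles $V_i$ on $U_i$ restricting to $F$, and isomorphisms $g_{ij}:V_j\to V_i$ on $U_{ij}$ reducing to the identity. Write
$$g_{ij}g_{jk}=(1+c_{ijk})\,g_{ik}.$$
Expanding $g_{ij}g_{jk}g_{kl}$ in two ways shows that $c$ is a cocycle. Replacing $g_{ij}$ by $(1+b_{ij})g_{ij}$ replaces $c$ by $c+db$. The $V_i$ are unique up to isomorphisms reducing to the identity, and the construction commutes with refinement. So $o(F)=[c]$ is well defined. It vanishes exactly when the $g_{ij}$ can be chosen to be gluing data, that is, when $F$ extends.

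(b) Let $G$ be an extension. The identification $\mathcal Hom(G,I_TG)=H$ does not depend on the choice of isomorphism $G|_{Y\times T}\cong F$, because the automorphisms of $F$ are scalars.

For a 1-cocycle $b$ of $H$, let $G^b$ be the extension obtained by regluing the bundles $G|_{U_i}$ along the maps $1+b_{ij}$. Since $(G^b)^{b'}=G^{b+b'}$, this is an action of the group of cocycles on isomorphism classes. By definition, $G'\cong G^b$ if and only if there are isomorphisms $h_i:G'|_{U_i}\to G|_{U_i}$ with
$$h_ih_j^{-1}=1+b_{ij}.\tag{1}$$

*The action is transitive.* Given another extension $G'$, lift an isomorphism $G'|_{Y\times T}\to G|_{Y\times T}$ to isomorphisms $h_i$ on the $U_i$. Then (1) defines a cocycle $b$.

*The stabilizer.* Suppose that (1) holds with $G'=G$. The $h_i$ agree modulo $I_T$, so they reduce to an automorphism of $F$, that is, to a unit $u$ of $\Lambda\otimes B$. Since $Y$ is proper and connected, $\Lambda=\mathbb C\oplus\mathfrak m$ with $\mathfrak m$ a nilpotent ideal. Hence
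$$u=u_0\exp(v),\qquad u_0\in B^\times,\quad v\in\mathfrak m\otimes B.$$
Lift $v$ to functions $v_i$ on the $U_i$. They are nilpotent, and
$$h_i=u_0\exp(v_i)(1+a_i)\quad\text{for some }a_i\in H(U_i).\tag{2}$$
Since $v_i-v_j$ lies in the square-zero ideal $I_T$, equation (1) becomes
$$b_{ij}=(v_i-v_j)+(a_i-a_j).$$
Conversely, every choice of $v\in\mathfrak m\otimes B$ and $(a_i)$ defines automorphisms $h_i$ by (2).

The cocycle $(v_j-v_i)$ represents $(\delta\otimes1)(v)$. Also $\delta(\mathfrak m)=D$, because $\delta(1)=0$. So the stabilizer of $G$ consists exactly of the cocycles whose class lies in $D\otimes B$. This proves (b).

Regluing commutes with refinement, so the action does not depend on the cover. Finally, along a map of affine parameter schemes, the affine cover and all the gluing data pull back. This gives the last assertion. ∎

## 3. Proof of the Theorem

Restricting a family to $Y$ shows that $\chi'$ is open. Refine the cover of $M$ so that the $M_\alpha$ are affine.

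**Step 1: the vector bundle.** By simplicity, $H^0(Y,\mathcal Ad\,F_{\alpha,m})=0$ for every closed point $m$. Lemma 1(a) with $q=0$ gives
$$\operatorname{End}(F_{\alpha,T})=\Lambda\otimes B\quad\text{for every }T=\operatorname{Spec}B\to M_\alpha.\tag{3}$$

A classifying map of $F_\alpha$ agrees with the inclusion $M_\alpha\subset M$ on closed points. It therefore equals the inclusion, as $M_\alpha$ is reduced. So $F_\alpha$ and $F_\beta$ are isomorphic locally on $M_\alpha\cap M_\beta$. By (3), these isomorphisms are unique up to scalars. Hence the sheaves $\mathcal End\,F_\alpha\otimes I$ glue canonically to a sheaf $H$ on $Y\times M$. It is flat over $M$, being locally a direct sum of copies of $I_M$.

Let $p:Y\times M\to M$ be the projection. By Lemma 1(a) with $q=1$, the sheaf $R^1p_*H$ is locally free and commutes with base change. It contains $H^1(Y,I)\otimes\mathcal O_M$ as a direct summand. So
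$$A=R^1p_*H\big/(D\otimes\mathcal O_M)$$
is a vector bundle with the stated fibres. For affine $T\to M_\alpha$, the group in Lemma 2(b) is $\Gamma(T,A_T)$.

**Step 2: the subscheme $N$.** Given $T\to M$, call a bundle on $Y'\times T$ a *lift over $T$* if its restriction to $Y\times T$ is, locally on $T$, isomorphic to the pull-back of the $F_\alpha$.

Apply Lemma 1(b) to $o(F_\alpha)$. By Lemma 2(a), we obtain a closed subscheme $N_\alpha\subset M_\alpha$ such that an affine $T\to M_\alpha$ factors through $N_\alpha$ if and only if $F_{\alpha,T}$ extends. So an arbitrary $T\to M_\alpha$ factors through $N_\alpha$ if and only if lifts exist locally on $T$. This condition does not depend on $\alpha$. Hence the $N_\alpha$ glue to a closed subscheme $N\subset M$ satisfying assertion 1.

**Step 3: the difference of two lifts.** Let $G$ and $G'$ be lifts over $T$. On each sufficiently small affine open subset of $T$, both are extensions of some $F_{\alpha,T}$. By (3) and Lemma 2(b), a unique section of $A_T$ on that subset carries $G$ to $G'$.

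This section does not depend on $\alpha$. Indeed, by (3), all the local isomorphisms $G|_{Y\times T}\cong F_{\alpha,T}$ give the same identification $\mathcal Hom(G,I_TG)=H_T$. By uniqueness, the local sections glue to a section
$$G'-G\in\Gamma(T,A_T).$$
By Lemma 2(b), this difference has three properties:

- it commutes with pull-back;
- $(G''-G')+(G'-G)=G''-G$;
- $G'-G=0$ if and only if $G'$ and $G$ are isomorphic locally on $T$.

**Step 4: the moduli space.** Since $N_\alpha$ is affine, Step 2 provides an extension $G_\alpha$ of $F_\alpha|_{Y\times N_\alpha}$. The sections
$$\eta_{\alpha\beta}=G_\beta-G_\alpha\in\Gamma(N_\alpha\cap N_\beta,A_N)$$
form a cocycle. Let $M'_\alpha$ be the total space of $A|_{N_\alpha}$, and let $x_\alpha$ be the tautological section of the pull-back of $A$ to $M'_\alpha$. Glue the $M'_\alpha$ by
$$x_\alpha=x_\beta+\eta_{\alpha\beta}.$$
The result is an affine bundle $M'\to N$ with associated vector bundle $A_N$.

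The scheme $M'_\alpha$ is affine, so we may let $x_\alpha$ act on the pull-back of $G_\alpha$ by Lemma 2(b). This gives a lift $\mathcal G_\alpha$ over $M'_\alpha$ with
$$\mathcal G_\alpha-G_\alpha=x_\alpha.$$
On overlaps we have $\mathcal G_\alpha-\mathcal G_\beta=x_\alpha-\eta_{\alpha\beta}-x_\beta=0$. So these families are locally isomorphic there.

**Step 5: the universal property.** Let $G$ be a family of members of $\chi'$ over $T$, and let $f:T\to M$ be a classifying map of its restriction. Then $G$ is a lift over $T$, so $f$ factors through $N$.

A map $\varphi:T\to M'$ above $f$ is the same as a collection of sections $y_\alpha=\varphi^*x_\alpha$ of $A_T$ over the sets $f^{-1}(N_\alpha)$, satisfying $y_\alpha=y_\beta+\eta_{\alpha\beta}$. For such a map, $\varphi^*\mathcal G_\alpha-G_\alpha=y_\alpha$. By Step 3, $\varphi$ classifies $G$ if and only if
$$y_\alpha=G-G_\alpha\quad\text{for all }\alpha.$$
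These sections do satisfy $y_\alpha=y_\beta+\eta_{\alpha\beta}$, by additivity. So there is exactly one classifying map above $f$. This is assertion 3.

Taking $T=\operatorname{Spec}\mathbb C$ shows that the closed points of $M'$ above $m\in M_\alpha$ correspond bijectively to the isomorphism classes of extensions of $F_{\alpha,m}$. Hence the closed points of $M'$ correspond bijectively to $\chi'$. Thus $M'$, with the families $\mathcal G_\alpha$, is a fine moduli space for $\chi'$. This proves assertion 2. ∎

## 4. Drézet's statements

### The main theorem

Take $Y=X_n$, $Y'=X_{n+1}$ and $I=L^n$. Since $I$ is an $\mathcal O_X$-module, we have $I^2=0$ and
$$H^q(Y,\mathcal End\,F\otimes I)=\operatorname{Ext}^q_X(E,E\otimes L^n).$$
So (i) and (ii) contain the hypotheses of our Theorem.

It remains to compare $N$ with $N_n$ as schemes. Under (iv), both equal the reduced scheme $M_n$. In general, $N_n$ is defined, assuming (iii), as the zero scheme of the obstruction section of $R^2p_*H$ ([D1, §6.5], where $R^2$ is misprinted as $R^1$). Up to sign, Drézet's obstruction $\Delta$ is given by the cocycle of Lemma 2(a); see [D1, 3.2.3 and 4.6.3]. By (iii) and Lemma 1(a) with $q=2$, the class $o(F_{\alpha,T})$ is the pull-back of this section for every affine $T\to M_\alpha$. Hence $N=N_n$.

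This proves Drézet's theorem, with or without (iv). It also gives his description of the associated vector bundle, with fibres $\operatorname{Ext}^1_X(E,E\otimes L^n)/\operatorname{im}\delta$. As an affine bundle, $M'$ is separated, and it is smooth, integral or quasi-projective whenever $N$ is.

### The class of the affine bundle

The companion result [D1, Theorem 1.1.4] can be read off from the same cocycles. Let $S\subset N$ be an open subset carrying a universal family $F$ on $Y\times S$. The Leray spectral sequence gives a map
$$\rho:\ker\big(H^2(Y\times S,H_S)\to H^0(S,R^2p_*H_S)\big)\longrightarrow H^1(S,R^1p_*H_S).$$
Recall its Čech description, which also fixes our sign convention. If a 2-cocycle equals $d\mu^\alpha$ above each member $S_\alpha$ of an affine cover of $S$, then its image is represented by $([\mu^\alpha-\mu^\beta])_{\alpha\beta}$.

**Proposition.** *The class $\eta\in H^1(S,A_S)$ of the affine bundle $M'|_S$ is the image of $\rho(o(F))$.*

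*Proof.* Take $V_i$, $g_{ij}$ and $c$ for $F$ as in Lemma 2(a). Since $S\subset N$, we can write $c=d\mu^\alpha$ above the members of an affine cover $(S_\alpha)$. The maps $(1-\mu^\alpha_{ij})g_{ij}$ then glue the $V_i$ to a lift $G_\alpha$ over $S_\alpha$.

Changing the local lifts in Step 4 changes $(\eta_{\alpha\beta})$ by a coboundary, so we may compute $\eta$ from these lifts. The bundle $G_\beta$ is $G_\alpha$ reglued by $\mu^\alpha-\mu^\beta$. Hence $\eta_{\alpha\beta}$ is the image of $[\mu^\alpha-\mu^\beta]$. ∎

If $p_*H_S=0$ and $\delta=0$, then $A_S=R^1p_*H_S$ and $\rho$ is inverse to the Leray injection. The Proposition then gives $\mathbb C\,\Delta(F)=\mathbb C\,\eta$, which is [D1, Theorem 1.1.4].

### Cases outside the original hypotheses

The Theorem applies in one step to $X_n\subset X_m$ for any $n<m\le 2n$, since the ideal of this inclusion has square zero.

Dropping (v) matters already for curves. Let $Y$ be a smooth projective curve of genus $g\ge2$, and let $Y'$ be a ribbon on it with $I=\omega_Y$. Let $M$ be the moduli space of stable bundles on $Y$ of coprime rank $r\ge2$ and degree $d$. Serre duality gives $h^1(\mathcal End\,F\otimes\omega_Y)=1$, and the obstructions vanish because $Y$ is a curve. So $M'$ exists and is an affine bundle of rank one over $M$. However, every extension of $F$ has the non-scalar endomorphisms coming from $H^0(\mathcal Ad\,F\otimes\omega_Y)$, a space of dimension $(r^2-1)(g-1)>0$. Thus (v) fails at every point.
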